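\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{rem}{Remark}[section]
\newcommand{\HH}{\mathbb H}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\F}{\mathscr F}
\newcommand{\Bb}{\mathscr B_b(\mathbb H)}
\newcommand{\dd}{\mathrm d}
\newcommand{\e}{\mathrm e}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title{\bf A Short Proof of Well-Posedness and Gradient Estimates for SDEs in Hilbert Space with Multiplicative Noise and Dini Drift}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of F.-Y. Wang's theorems on stochastic evolution equations with non-degenerate multiplicative noise and Dini continuous drift: existence and uniqueness for every initial value, non-explosion and the strong Feller property, gradient estimates and the log-Harnack inequality. The proof uses no Kolmogorov equation and no second derivative. It rests on a quadratic inequality for the mean-square Lipschitz constant of the solution map, in which the drift enters only through its Dini modulus. The noise coefficient is only required to be Lipschitz continuous.
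\end{abstract}

\section{Introduction}

Let $\HH$ and $\bar\HH$ be separable Hilbert spaces, and let $W$ be a cylindrical Brownian motion on $\bar\HH$ relative to a complete filtered probability space $(\Omega,\F,(\F_t)_{t\ge0},\PP)$. We are concerned with the equation
\begin{equation}\label{E}
\dd X_t=\{AX_t+F_t(X_t)\}\dd t+Q_t(X_t)\dd W_t
\end{equation}
on $\HH$, with measurable coefficients $F:[0,\infty)\times\HH\to\HH$ and $Q:[0,\infty)\times\HH\to\mathscr L(\bar\HH;\HH)$. We write $|\cdot|$ for the norm of a vector, and $\|\cdot\|$, $\|\cdot\|_{HS}$ for the operator and Hilbert--Schmidt norms. For a random variable, $\|\xi\|_2:=(\E|\xi|^2)^{1/2}$, where the operator norm is used if $\xi$ is operator-valued.

A \emph{Dini modulus} is an increasing concave function $\omega:[0,\infty)\to[0,\infty)$ with $\int_0^1\frac{\omega(r)}r\dd r<\infty$. We use the following conditions, in which $0<T<\infty$ and $0<R\le\infty$.

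\begin{description}
\item[(a1)] $A$ is self-adjoint and has an orthonormal eigenbasis $\{e_i\}$, with $Ae_i=-\lambda_ie_i$, $0<\lambda_1\le\lambda_2\le\cdots$, and $\sum_i\lambda_i^{\eps-1}<\infty$ for some $\eps\in(0,1)$.
\item[(h$_{T,R}$)] $\sup_{t\le T}|F_t(0)|<\infty$, and there are a constant $K$ and a Dini modulus $\omega$ such that, for $t\le T$ and $|x|,|y|\le R$, the operator $(Q_tQ_t^*)(x)$ is invertible and
\begin{gather*}
\|Q_t(x)\|+\|(Q_tQ_t^*)(x)^{-1}\|\le K,\qquad \|Q_t(x)-Q_t(y)\|\le K|x-y|,\\
|F_t(x)-F_t(y)|\le\omega(|x-y|).
\end{gather*}
\end{description}

We first recall what is known. For additive noise, Da Prato and Flandoli \cite{DF} proved pathwise uniqueness for H\"older drifts, and Da Prato, Flandoli, Priola and R\"ockner \cite{DFPR} treated bounded measurable drifts for almost every initial point. Wang \cite{W16} obtained the two theorems below, for multiplicative noise and Dini drifts, under somewhat stronger assumptions. His proof follows the method of Zvonkin \cite{Z}. It estimates second derivatives of the semigroup without drift, solves a Kolmogorov equation, justifies the resulting change of variables by finite-dimensional approximation, and applies the Yamada--Watanabe principle. A further approximation is needed for the gradient estimates, because the transformed drift is still not Lipschitz. See \cite{HW,HS} for extensions to functional and distribution dependent equations.

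Two recent papers give other proofs of well-posedness for additive noise, and go beyond \cite{W16} in other directions. Anzeletti, Butkovsky, Gerencs\'er and Shaposhnikov \cite{ABGS} treat H\"older drifts and coloured noise, using stochastic sewing together with two-point and four-point estimates for Gaussian measures. Lu, Yang and Li \cite{LYL} treat drifts $(-A)^\gamma f$ with $f$ locally Dini and $\gamma\le\frac12$. For multiplicative noise we know of no proof that avoids the transform of \cite{W16}. The purpose of this paper is to give one.

\begin{defn}
A mild solution of \eqref{E} with life time $\zeta$ consists of a stopping time $\zeta>0$ and a continuous adapted process $(X_t)_{t<\zeta}$ such that, almost surely,
$$X_t=\e^{tA}X_0+\int_0^t\e^{(t-s)A}F_s(X_s)\dd s+\int_0^t\e^{(t-s)A}Q_s(X_s)\dd W_s,\qquad t<\zeta,$$
and $\limsup_{t\uparrow\zeta}|X_t|=\infty$ on $\{\zeta<\infty\}$. The stochastic integral is defined by localization at the exit times of $X$ from balls. The solution is non-explosive if $\zeta=\infty$ almost surely.
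\end{defn}

When the solution $X^x$ starting at $x$ is non-explosive, we set $P_tf(x)=\E f(X^x_t)$ for $f$ in the class $\Bb$ of bounded measurable functions. The strong Feller property means that all these functions $P_tf$ are continuous.

\begin{thm}\label{T1}
Assume {\bf (a1)}, and {\bf (h$_{T,R}$)} for all finite $T$ and $R$.
\begin{enumerate}
\item[$(1)$] For each $\F_0$-measurable initial value $X_0$, equation \eqref{E} has a unique mild solution $(X_t)_{t<\zeta}$.
\item[$(2)$] Suppose that $\sup_{t\le T,x\in\HH}\|Q_t(x)\|<\infty$ for all $T$, and that
\begin{equation}\label{Ly}
\la F_t(x+y),x\ra\le\Phi_t(|x|^2)+h_t(|y|),\qquad x,y\in\HH,\ t\ge0,
\end{equation}
where $\Phi,h:[0,\infty)^2\to(0,\infty)$ increase in each variable and $\int_1^\infty\frac{\dd s}{\Phi_t(s)}=\infty$ for all $t$. Then the solution is non-explosive, and $P_t$ is strong Feller for all $t>0$.
\end{enumerate}
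\end{thm}

For the second theorem, let $|\nabla f|(x):=\limsup_{y\to x}\frac{|f(y)-f(x)|}{|y-x|}$.

\begin{thm}\label{T2}
Assume {\bf (a1)}, and {\bf (h$_{T,\infty}$)} for all $T$. Then the solutions are non-explosive, and the following hold.
\begin{enumerate}
\item[$(1)$] For each $T>0$ there is a constant $C(T)$ such that
$$|\nabla P_tf|^2+\frac{P_tf^2-(P_tf)^2}t\le C(T)P_t|\nabla f|^2,\qquad t\in(0,T],\ f\in C_b^1(\HH).$$
\item[$(2)$] There is a constant $C$ such that, for all $t>0$, $x,y\in\HH$ and $f\in\Bb$,
\begin{align}
|\nabla P_tf|^2&\le\frac C{t\wedge1}\{P_tf^2-(P_tf)^2\},\label{G}\\
P_t\log f(y)&\le\log P_tf(x)+\frac{C|x-y|^2}{t\wedge1}\qquad\text{if }f>0,\label{LH}\\
P_tf(y)&\le P_tf(x)+|x-y|\sqrt{\frac C{t\wedge1}P_tf^2(y)}\qquad\text{if }f\ge0.\label{H}
\end{align}
\end{enumerate}
\end{thm}

\begin{rem}
These statements contain \cite[Theorems 1.1 and 1.2]{W16}. There $F=B+b$ is bounded on bounded sets, $B$ is Lipschitz, and $b$ has an increasing modulus $\phi$ with $\phi^2$ concave and $\int_0^1\frac{\phi(r)}r\dd r<\infty$. Moreover $Q$, $\nabla Q$, $\nabla^2Q$ and $(QQ^*)^{-1}$ are bounded. These conditions are imposed on bounded sets for the first theorem and on $[0,T]\times\HH$ for the second. Since $\phi=\sqrt{\phi^2}$ is concave, they imply ours with $\omega(r)=\phi(r)+r\operatorname{Lip}(B)$. We do not need the differentiability of $Q$, any continuity in time, or the condition in \cite{W16} that $Q$ be asymptotically cylindrical in the Hilbert--Schmidt norm.
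\end{rem}

The idea of the proof is as follows. Suppose first that $F$ is Lipschitz, and let $M(h)$ be the Lipschitz constant of the map from the initial point to the solution, in $L^2(\PP)$, over time intervals of length at most $h$. Girsanov's theorem gives a gradient estimate for the semigroup in terms of $M(h)$. This estimate controls the conditional expectations of $F(X^x)-F(X^y)$, and a dyadic martingale decomposition then controls its time integral. The Dini condition makes the sum over dyadic scales converge. We arrive at
$$M(h)\le1+C_0h^{\eps/2}M(h)^2,$$
where $C_0$ does not depend on the Lipschitz constant of $F$. Hence neither does the resulting bound on $M$, and both theorems follow by approximating $F$.

To our knowledge this self-improving inequality is new. Its ingredients have the following origins. The dyadic decomposition (Lemma \ref{Dy}) is the computation behind L\^e's stochastic sewing lemma \cite{L20,L23} and behind the inequality of Peligrad and Utev \cite{PU}. Sewing was used for equations of the form \eqref{E} with additive noise in \cite{ABGS}. That a Lipschitz estimate for solutions implies the log-Harnack inequality was shown by semigroup calculus in \cite{RW,WZ}. Our proof (Lemma \ref{LogH}) is a coupling by change of measure in the sense of \cite{ATW06}, and a finite-difference form of the Bismut--Elworthy--Li argument \cite{EL}; see also \cite{AC}. Lemma \ref{Cor} is essentially in \cite{ATW14,W14}. The telescoping argument in Section 3 is the classical one for propagating local errors, and a similar use of the flow to prove uniqueness is made in \cite{S}. The non-explosion argument is that of \cite{W16}. Apart from textbook facts, which we state, everything is proved below.

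Section 2 derives the log-Harnack inequality for Lipschitz drifts in terms of $M$, and Section 3 bounds $M$. Section 4 removes the Lipschitz assumption. Theorems \ref{T1} and \ref{T2} are proved in Sections 5 and 6.

\section{Log-Harnack inequality for Lipschitz drifts}

In this section and the next we assume {\bf (a1)} and {\bf (h$_{T,\infty}$)} for a fixed $T$, and in addition
$$|F_t(x)-F_t(y)|\le L|x-y|,\qquad t\le T,\ x,y\in\HH.$$
Constants denoted by $C$ or $C_0$ depend only on $A,T,K,\omega$. \emph{They do not depend on $L$.}

By concavity, $\omega(r)\le\omega(a)(1+r/a)$. So every random variable $\xi\ge0$ satisfies
\begin{equation}\label{om}
\|\omega(\xi)\|_2\le\omega(a)\big(1+\|\xi\|_2/a\big),\qquad a>0.
\end{equation}
Since $\e^{-2u}\le u^{\eps-1}$ for $u>0$, {\bf (a1)} gives $\|\e^{tA}\|_{HS}^2\le Ct^{\eps-1}$. Thus, for progressively measurable operator-valued $G$,
\begin{equation}\label{SC}
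\Big\|\int_s^t\e^{(t-r)A}G_r\dd W_r\Big\|_2\le C(t-s)^{\eps/2}\sup_{r\in[s,t]}\|G_r\|_2.
\end{equation}
We use three standard facts, which come from the factorization method, Picard iteration and Girsanov's theorem; see \cite[Chapters 7, 9 and 10]{DZ}.

\begin{description}
\item[(S1)] If $\|G\|\le K$, then $\int_0^t\e^{(t-r)A}G_r\dd W_r$ has a continuous version. The second moment of its supremum over $[0,T]$ is bounded in terms of $A,T,K$ only.
\item[(S2)] Let $\xi\in L^2(\F_s;\HH)$, and let $g$ be progressively measurable with $\sup_t\|g_t\|_2<\infty$. Then
\begin{equation}\label{Fo}
\dd Y_t=\{AY_t+F_t(Y_t)+g_t\}\dd t+Q_t(Y_t)\dd W_t,\qquad Y_s=\xi,
\end{equation}
has a continuous mild solution on $[s,T]$, bounded in $L^2$ and unique up to any stopping time. We call it the solution \emph{forced by $g$}. The unforced solution $X^x_{s,t}$ starting at $x$ is a measurable function of $x$ and the increments of $W$ on $[s,t]$, and the unforced solution starting at $\xi$ is obtained by substituting $\xi$ for $x$. In particular, unforced solutions are Markov, with transition operators $P_{s,t}f(x):=\E f(X^x_{s,t})$.
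\item[(S3)] If $Y$ solves \eqref{Fo} with $\xi=x$ and $g_r=Q_r(Y_r)v_r$, where $v$ is bounded and progressively measurable, then for $f\in\Bb$,
$$\E[Rf(Y_t)]=P_{s,t}f(x),\qquad R:=\exp\Big[-\int_s^t\la v_r,\dd W_r\ra-\frac12\int_s^t|v_r|^2\dd r\Big].$$
\end{description}

We also need the elementary stability estimate, which does depend on $L$. Let $Y$ be forced by $g$. Let $Z$ be forced by $\tilde g$, with an additional term $G_t\dd W_t$ in its equation. Subtracting the mild equations and using \eqref{SC}, we find $h_L>0$ such that for $t-s\le h_L$,
\begin{equation}\label{El}
\|Y_t-Z_t\|_2\le2\Big(\|Y_s-Z_s\|_2+\int_s^t\|g_r-\tilde g_r\|_2\dd r+C\sup_r\|G_r\|_2\Big).
\end{equation}
By iteration, \eqref{El} holds for all $s\le t\le T$ if $2$ is replaced by a constant depending on $L$.

Now let $M(h)$ be the least constant such that
$$\|X^x_{s,t}-X^y_{s,t}\|_2\le M(h)|x-y|,\qquad x,y\in\HH,\ 0\le s\le t\le T,\ t-s\le h.$$
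By conditioning on $\F_s$, the same bound holds for random initial values, with $\|x-y\|_2$ on the right. The function $M$ is increasing, and
\begin{equation}\label{M}
1\le M(h)<\infty,\qquad M(h+h')\le M(h)M(h'),\qquad M(h_L)\le2.
\end{equation}

\begin{lem}\label{LogH}
For $0\le s<t\le T$, $x,y\in\HH$ and $0<f\in\Bb$,
$$P_{s,t}\log f(y)\le\log P_{s,t}f(x)+\frac{KM(t-s)^2}{2(t-s)}|x-y|^2.$$
\end{lem}

\begin{proof}
Take $s=0$ to simplify the notation, and write $M=M(t)$. By approximation in $L^1$ of the sum of the two laws, we may assume that $f$ is continuous and $\inf f>0$.

We move the initial point gradually from $x$ to $y$. Fix $N\ge1$, and let $U^j$ be the unforced solution starting at $x+\frac jN(y-x)$. For $0\le j<N$ and $r=(j+\theta)t/N$ with $\theta\in[0,1)$, put
$$Z_r=(1-\theta)U^j_r+\theta U^{j+1}_r,\qquad g_r=\frac Nt\big(U^{j+1}_r-U^j_r\big).$$
Then $Z$ extends continuously to $[0,t]$, with $Z_0=x$ and $Z_t=X^y_{0,t}$, and $\|g_r\|_2\le M|x-y|/t$. The product rule, applied to each coordinate $\la Z_r,e_i\ra$, shows that in the mild sense
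$$\dd Z_r=\{AZ_r+F_r(Z_r)+g_r+a_r\}\dd r+\{Q_r(Z_r)+G_r\}\dd W_r.$$
Here $a_r=(1-\theta)F_r(U^j_r)+\theta F_r(U^{j+1}_r)-F_r(Z_r)$, and $G_r$ is the same expression with $Q$ in place of $F$. Hence $\|a_r\|_2+\|G_r\|_2\le(L+K)M|x-y|/N$.

Choose $n$ so large that $\tilde g:=g1_{\{|g|\le n\}}$ satisfies $\int_0^t\|g_r-\tilde g_r\|_2\dd r\le1/N$. Let $Y$ start at $x$ and be forced by $\tilde g$. By \eqref{El}, $Y_t\to X^y_{0,t}$ in $L^2$ as $N\to\infty$.

On the other hand, $\tilde g_r=Q_r(Y_r)v_r$ for the bounded process $v_r=\{Q_r^*(Q_rQ_r^*)^{-1}\}(Y_r)\tilde g_r$, and $|v_r|^2\le K|g_r|^2$. Jensen's inequality and {\bf (S3)} give
\begin{align*}
\E\log f(Y_t)&\le\log\E[Rf(Y_t)]-\E\log R\\
&=\log P_{0,t}f(x)+\frac12\int_0^t\E|v_r|^2\dd r\le\log P_{0,t}f(x)+\frac{KM^2}{2t}|x-y|^2.
\end{align*}
It remains to let $N\to\infty$.
\end{proof}

\begin{lem}\label{Cor}
Let $Pf(x)=\int f\,\dd\mu_x$ for a family $(\mu_x)_{x\in\HH}$ of probability measures on $\HH$. Suppose that for some $\kappa>0$,
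$$P\log f(y)\le\log Pf(x)+\tfrac12\kappa^2|x-y|^2,\qquad x,y\in\HH,\ 0<f\in\Bb.$$
Then
\begin{equation}\label{C1}
Pf(y)\le Pf(x)+\kappa|x-y|\sqrt{Pf^2(y)}
\end{equation}
for measurable $f\ge0$, and so $P$ is strong Feller. Moreover,
\begin{equation}\label{C2}
|\nabla Pf|\le2\kappa\sqrt{Pf^2-(Pf)^2}
\end{equation}
whenever $Pf$ and $Pf^2$ are finite and continuous, in particular for $f\in\Bb$.
\end{lem}

\begin{proof}
For bounded $f\ge0$ and $\lambda>0$, apply the hypothesis to $1+\lambda f$. Since $u-u^2/2\le\log(1+u)\le u$ for $u\ge0$, we obtain
$$Pf(y)-Pf(x)\le\frac\lambda2Pf^2(y)+\frac{\kappa^2|x-y|^2}{2\lambda}.$$
Minimizing over $\lambda$ gives \eqref{C1}, and monotone convergence extends it to unbounded $f$. Now apply \eqref{C1} to the positive and negative parts of $f-c$, exchanging $x$ and $y$ for one of them. This yields
$$|Pf(y)-Pf(x)|\le\kappa|x-y|\Big(\sqrt{P(f-c)^2(x)}+\sqrt{P(f-c)^2(y)}\Big).$$
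Take $c=Pf(x)$ and let $y\to x$.
\end{proof}

\section{A stability estimate depending only on the modulus}

The next lemma bounds a time integral in terms of conditional expectations of the integrand.

\begin{lem}\label{Dy}
Let $(D_r)_{r\in[s,t]}$ be a progressively measurable process in $\HH$ with $\sup_r\|D_r\|_2<\infty$. Suppose that, for an increasing function $\gamma$,
$$\big\|\E[D_r|\F_u]\big\|_2\le\frac{\gamma(r-u)}{\sqrt{r-u}},\qquad s\le u<r\le t.$$
Then
$$\Big\|\int_s^tD_r\dd r\Big\|_2\le2\sqrt{t-s}\sum_{k\ge0}\gamma\big(2^{-k}(t-s)\big).$$
\end{lem}

\begin{proof}
Let $\mathscr I_k$ be the partition of $[s,t]$ into $2^k$ intervals of length $\ell_k=2^{-k}(t-s)$. For $I\in\mathscr I_k$ with left endpoint $u$, put $V_I=\int_ID_r\dd r$ and $\bar V_I=\E[V_I|\F_u]$. The hypothesis gives $\|\bar V_I\|_2\le2\sqrt{\ell_k}\,\gamma(\ell_k)$. Let $S_k=\sum_{I\in\mathscr I_k}\bar V_I$. The variables $V_I-\bar V_I$, $I\in\mathscr I_k$, are martingale differences, so
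$$\Big\|\int_s^tD_r\dd r-S_k\Big\|_2^2\le2^k\ell_k^2\sup_r\|D_r\|_2^2\to0.$$
If $I'$ and $I''$ are the left and right halves of $I$, then
$$\bar V_{I'}+\bar V_{I''}-\bar V_I=\bar V_{I''}-\E[\bar V_{I''}|\F_u].$$
These are again martingale differences, of norm at most $\|\bar V_{I''}\|_2$. Therefore
$$\|S_{k+1}-S_k\|_2\le2^{k/2}\cdot2\sqrt{\ell_{k+1}}\,\gamma(\ell_{k+1})\le2\sqrt{t-s}\,\gamma(\ell_{k+1}).$$
Sum over $k$, and add $\|S_0\|_2\le2\sqrt{t-s}\,\gamma(\ell_0)$.
\end{proof}

\begin{prp}\label{Key}
There is a constant $\Lambda$, depending only on $A,T,K,\omega$, with the following properties.
\begin{enumerate}
\item[$(1)$] $M(T)\le\Lambda$.
\item[$(2)$] If $X$ is unforced, $Y$ is forced by $g$, and $X_0=Y_0\in L^2(\F_0;\HH)$, then
\begin{equation}\label{St}
\|Y_t-X_t\|_2\le\Lambda\int_0^t\|g_r\|_2\dd r,\qquad t\le T.
\end{equation}
\end{enumerate}
\end{prp}

\begin{proof}
(1) We first show that for $0<r-u\le1$ and $x,y\in\HH$,
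\begin{equation}\label{PF}
|P_{u,r}F_r(x)-P_{u,r}F_r(y)|\le CM(r-u)\frac{\omega\big((r-u)^{\eps/2}\big)}{\sqrt{r-u}}|x-y|.
\end{equation}
Write $X_r=X^x_{u,r}$ and $\sigma_r=\|X_r-\E X_r\|_2$. The mean minimizes the mean-square distance, so \eqref{om} gives, for any $a>0$,
\begin{equation}\label{Var}
\|F_r(X_r)-\E F_r(X_r)\|_2\le\|F_r(X_r)-F_r(\E X_r)\|_2\le\omega(a)(1+\sigma_r/a).
\end{equation}
Subtract from the mild equation its expectation. Using \eqref{SC}, and \eqref{Var} with $a=1$, we get
$$\sigma_r\le\omega(1)\int_u^r(1+\sigma_v)\dd v+C(r-u)^{\eps/2}.$$
By Gronwall's lemma, $\sigma_r\le C(r-u)^{\eps/2}$. Taking $a=(r-u)^{\eps/2}$, we see that the left side of \eqref{Var} is at most $C\omega((r-u)^{\eps/2})$, uniformly in $x$.

For a unit vector $z$, the function $f=\la F_r,z\ra$ is Lipschitz, so $P_{u,r}f$ and $P_{u,r}f^2$ are continuous. By Lemma \ref{LogH}, \eqref{C2} and the variance bound just proved,
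$$|\nabla P_{u,r}f|\le CM(r-u)\frac{\omega\big((r-u)^{\eps/2}\big)}{\sqrt{r-u}}\qquad\text{on }\HH.$$
This bounds the Lipschitz constant of $P_{u,r}f$, and \eqref{PF} follows on taking the supremum over $z$.

Now let $0<t-s\le h\le1$, and write $X_r=X^x_{s,r}$, $Y_r=X^y_{s,r}$. Then
\begin{equation}\label{Diff}
X_t-Y_t=\e^{(t-s)A}(x-y)+\int_s^tD_r\dd r+\int_s^t\e^{(t-r)A}\{Q_r(X_r)-Q_r(Y_r)\}\dd W_r,
\end{equation}
where $D_r=\e^{(t-r)A}\{F_r(X_r)-F_r(Y_r)\}$. By the Markov property,
$$\E[D_r|\F_u]=\e^{(t-r)A}\{P_{u,r}F_r(X_u)-P_{u,r}F_r(Y_u)\},\qquad s\le u<r\le t.$$
Since $\|X_u-Y_u\|_2\le M(h)|x-y|$, \eqref{PF} shows that Lemma \ref{Dy} applies with
$$\gamma(\ell)=CM(h)^2|x-y|\,\omega(\ell^{\eps/2}).$$
The Dini condition gives $\sum_k\omega(2^{-k\eps/2})<\infty$. So the second term on the right of \eqref{Diff} has $L^2$-norm at most $C\sqrt h\,M(h)^2|x-y|$. By \eqref{SC}, the third has $L^2$-norm at most $Ch^{\eps/2}M(h)|x-y|$. As $M(h)\ge1$, we conclude that
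\begin{equation}\label{Quad}
M(h)\le1+C_0h^{\eps/2}M(h)^2,\qquad 0<h\le1.
\end{equation}

Choose $h_0\in(0,1]$ with $16C_0h_0^{\eps/2}\le1$. If $h\le h_0$ and $M(h/2)\le2$, then $M(h)\le4$ by \eqref{M}, and \eqref{Quad} improves this to $M(h)\le2$. Starting from a scale $2^{-m}h_0\le h_L$, we obtain $M(h_0)\le2$ after $m$ steps. Hence $M(T)\le2^{\lceil T/h_0\rceil}$. We set $\Lambda=2^{1+\lceil T/h_0\rceil}$, which does not depend on $L$.

(2) Take a partition $0=t_0<\dots<t_N=t$ of mesh at most $h_L$. Let $Y^j$ start at $X_0$ and be forced by $g1_{[0,t_j]}$, so that $Y^0_t=X_t$ and $Y^N_t=Y_t$. The processes $Y^j$ and $Y^{j+1}$ agree at time $t_j$, and both are unforced after $t_{j+1}$. By \eqref{El},
$$\|Y^{j+1}_t-Y^j_t\|_2\le M(T)\|Y^{j+1}_{t_{j+1}}-Y^j_{t_{j+1}}\|_2\le2M(T)\int_{t_j}^{t_{j+1}}\|g_r\|_2\dd r.$$
Summing over $j$ gives \eqref{St}.
\end{proof}

\section{Existence and pathwise uniqueness}

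We now assume only {\bf (a1)} and {\bf (h$_{T,\infty}$)}. Let $\pi_k$ be the orthogonal projection onto $\HH_k=\operatorname{span}\{e_i:i\le k\}$, and let $\rho_k$ be a smooth probability density on $\HH_k$ supported in $\{|z|\le1/k\}$. Put
$$F^k_t(x)=\int_{\HH_k}F_t(\pi_kx+z)\rho_k(z)\dd z.$$
Then $F^k_t$ has the same modulus $\omega$ as $F_t$, it is Lipschitz with constant at most $\omega(1)\int|\nabla\rho_k|$, and
\begin{equation}\label{Ap}
|F^k_t(x)-F_t(x)|\le\omega\big(|x-\pi_kx|+1/k\big).
\end{equation}
So Sections 2 and 3 apply to $(F^k,Q)$, with a constant $\Lambda$ independent of $k$. Let $X^k$ be the unforced solution with drift $F^k$ starting at $X_0$.

\begin{prp}\label{EU}
Assume {\bf (a1)} and {\bf (h$_{T,\infty}$)}, and let $X_0\in L^2(\F_0;\HH)$.
\begin{enumerate}
\item[$(1)$] Equation \eqref{E} has a continuous mild solution $X$ on $[0,T]$, and $\sup_{t\le T}\|X^k_t-X_t\|_2\to0$.
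\item[$(2)$] Let $\tau\le T$ be a stopping time. If a continuous adapted process $X'$ satisfies the mild equation on $[0,\tau)$, with $X'_0=X_0$ on $\{\tau>0\}$, then almost surely $X'=X$ on $[0,\tau)$.
\item[$(3)$] For $t\in(0,T]$, $x,y\in\HH$ and $0<f\in\Bb$,
$$\|X^x_t-X^y_t\|_2\le\Lambda|x-y|,\qquad P_t\log f(y)\le\log P_tf(x)+\frac{K\Lambda^2}{2t}|x-y|^2.$$
In particular, $P_t$ is strong Feller.
\end{enumerate}
\end{prp}

\begin{proof}
(1) The drifts $F^l$ have linear growth, uniformly in $l$. By Gronwall's lemma, $c:=\sup_{l,t}\|F^l_t(X^l_t)\|_2$ is finite. The mild equation then gives, for all $l$ and $t$,
$$\|X^l_t-\pi_kX^l_t\|_2\le\|X_0-\pi_kX_0\|_2+\frac c{\lambda_{k+1}}+K\Big(\sum_{i>k}\frac1{\lambda_i}\Big)^{1/2}=:\delta_k,$$
and $\delta_k\to0$. (If $\dim\HH\le k$, take $\delta_k=0$.) For $l\ge k$, the process $X^l$ solves the equation with drift $F^k$ forced by $g=(F^l-F^k)(X^l)$. By \eqref{Ap} and \eqref{om}, $\|g_t\|_2\le4\omega(\delta_k+1/k)$. Hence \eqref{St} yields
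$$\sup_{t\le T}\|X^l_t-X^k_t\|_2\le4\Lambda T\omega(\delta_k+1/k)\to0.$$
Let $X$ be a progressively measurable version of the limit. By \eqref{Ap} and \eqref{om} again, $F^k_t(X^k_t)\to F_t(X_t)$ in $L^2$, uniformly in $t$. Using also \eqref{SC}, we can pass to the limit in the mild equation. Its right side has a continuous version by {\bf (S1)}, and this version is the required solution.

(2) By stopping at exit times from balls, we may assume that $X'$ is bounded on $[0,\tau)$. Put $g^k_t=1_{\{t<\tau\}}(F_t-F^k_t)(X'_t)$. By \eqref{Ap}, $g^k\to0$ pointwise and boundedly. Let $Y^k$ start at $X_0$ and solve the equation with drift $F^k$ forced by $g^k$. The process $X'$ solves this same Lipschitz equation on $[0,\tau)$, so $X'=Y^k$ there by {\bf (S2)}. By \eqref{St},
$$\big\|1_{\{t<\tau\}}(X'_t-X^k_t)\big\|_2\le\Lambda\int_0^T\|g^k_r\|_2\dd r\to0.$$
Thus $X'_t=X_t$ almost surely on $\{t<\tau\}$ for each $t$, and continuity gives the claim.

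(3) Both inequalities hold for the drifts $F^k$, by Proposition \ref{Key} and Lemma \ref{LogH}. They pass to the limit by (1), the second one first for continuous $f$ with $\inf f>0$, and then for all $f$ by approximation. The strong Feller property follows from Lemma \ref{Cor}.
\end{proof}

\section{Proof of Theorem \ref{T1}}

(1) Let $\psi_n$ be the nearest-point projection onto the ball $\{|x|\le n\}$; it is $1$-Lipschitz. The coefficients $F_t\circ\psi_n$ and $Q_t\circ\psi_n$ satisfy {\bf (h$_{n,\infty}$)}. Let $X^{[n]}$ be the corresponding solution on $[0,n]$ starting at $\psi_n(X_0)$, and put
$$\tau_n=n\wedge\inf\{t:|X^{[n]}_t|\ge n\}.$$
Note that $\{\tau_n>0\}=\{|X_0|<n\}$. For $m\ge n$, the process $X^{[n]}$ solves the $m$-th equation on $[0,\tau_n)$. By Proposition \ref{EU}(2), $X^{[n]}=X^{[m]}$ there, and hence $\tau_n\le\tau_m$. Let $\zeta=\lim_n\tau_n>0$, and define $X=X^{[n]}$ on $[0,\tau_n)$. If $\zeta<\infty$, then for all large $n$ we have $|X_t|\to n$ as $t\uparrow\tau_n$, so $\limsup_{t\uparrow\zeta}|X_t|=\infty$. Thus $X$ is a mild solution with life time $\zeta$.

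Let $X'$ be another mild solution starting at $X_0$, with life time $\zeta'$. Put $\tau_n'=n\wedge\inf\{t<\zeta':|X'_t|\ge n\}$. Then $\tau'_n<\zeta'$ and $\tau_n'\uparrow\zeta'$. By Proposition \ref{EU}(2), $X'=X^{[n]}$ on $[0,\tau_n')$, and continuity gives $\tau_n'=\tau_n$. Therefore $\zeta'=\zeta$ and $X'=X$.

(2) Fix $T>0$ and let $n>T$. Put
$$\xi_t=\int_0^t\e^{(t-s)A}Q_s\big(\psi_n(X^{[n]}_s)\big)\dd W_s,\qquad\xi^*=\sup_{t\le T}|\xi_t|.$$
Since $Q$ is bounded on $[0,T]\times\HH$, {\bf (S1)} gives $\E(\xi^*)^2\le c_T$, where $c_T$ does not depend on $n$ or $X_0$. For $t<\tau_n\wedge T$, the coordinates $y_i=\la Y,e_i\ra$ of $Y=X-\xi$ satisfy $\dot y_i=-\lambda_iy_i+\la F_t(Y_t+\xi_t),e_i\ra$. Multiply by $2y_i$, discard the negative term, integrate, and sum over $i$. With \eqref{Ly} this gives
$$|Y_t|^2\le|X_0|^2+2Th_T(\xi^*)+2\int_0^t\Phi_T(|Y_s|^2)\dd s.$$
The function $\Psi(r)=\int_1^r\frac{\dd s}{\Phi_T(s)}$ is an increasing bijection from $[1,\infty)$ onto $[0,\infty)$. Bihari's inequality therefore yields $|X_t|\le\Gamma(|X_0|+\xi^*)$ for $t<\tau_n\wedge T$, where
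$$\Gamma(r)=r+\Big\{\Psi^{-1}\Big(\Psi\big(1+r^2+2Th_T(r)\big)+2T\Big)\Big\}^{1/2}$$
is finite and increasing. So $\tau_n\le T$ implies $\Gamma(|X_0|+\xi^*)\ge n$. Consequently, for any $a>0$,
\begin{equation}\label{Ex}
\PP(\tau_n\le T)\le\PP(|X_0|>a)+c_Ta^{-2}\qquad\text{if }n>T\vee\Gamma(2a).
\end{equation}
Letting $a\to\infty$, we obtain $\PP(\zeta\le T)=0$, which proves non-explosion.

Finally, let $P^{[n]}_T$ be the transition operator of the $n$-th equation. For $f\in\Bb$, $|x|\le a$ and $n$ as in \eqref{Ex},
$$|P_Tf(x)-P^{[n]}_Tf(x)|\le2\|f\|_\infty c_Ta^{-2}.$$
Hence $P_T^{[n]}f\to P_Tf$ uniformly on bounded sets. Each $P_T^{[n]}f$ is continuous by Proposition \ref{EU}(3), and so $P_Tf$ is continuous. \qed

\section{Proof of Theorem \ref{T2}}

Non-explosion follows from Proposition \ref{EU}, since $T$ is arbitrary.

(1) Let $f\in C_b^1(\HH)$ and $t\in(0,T]$. If $\eta\to\xi$ in $L^2$, then the mean value formula, the Cauchy--Schwarz inequality and bounded convergence give
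\begin{equation}\label{MV}
|\E f(\eta)-\E f(\xi)|\le\Big(\sqrt{\E|\nabla f|^2(\xi)}+o(1)\Big)\|\eta-\xi\|_2.
\end{equation}
Taking $\xi=X^x_t$ and $\eta=X^y_t$, and using Proposition \ref{EU}(3), we obtain
$$|\nabla P_tf|^2\le\Lambda^2P_t|\nabla f|^2.$$
It remains to prove that
\begin{equation}\label{Po}
P_tf^2-(P_tf)^2\le K^2\Lambda^2\,t\,P_t|\nabla f|^2.
\end{equation}
By Proposition \ref{EU}(1), it is enough to do this for Lipschitz $F$. We use Bismut's method of differentiating the Girsanov identity.

Fix $x$ and write $X=X^x$. It\^o's representation theorem, which extends from finitely to countably many Brownian motions by martingale convergence, provides a progressively measurable process $z$ in $\bar\HH$ such that
$$f(X_t)=P_tf(x)+\int_0^t\la z_r,\dd W_r\ra,\qquad P_tf^2(x)-(P_tf(x))^2=\E\int_0^t|z_r|^2\dd r.$$
Put $v=z1_{\{|z|\le n\}}$ and $J=\E\int_0^t|v_r|^2\dd r$. For $\delta>0$, let $Y^\delta$ start at $x$ and solve the Lipschitz equation obtained from \eqref{E} by replacing $\dd W_r$ with $\dd W_r+\delta v_r\dd r$. Then $Y^\delta$ is forced by $\delta Q(Y^\delta)v$, so \eqref{St} gives
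\begin{equation}\label{Yd}
\|Y^\delta_t-X_t\|_2\le\delta K\Lambda\sqrt{tJ}.
\end{equation}
Let $R_\delta$ be the density in {\bf (S3)} associated with $\delta v$. Since $v$ is bounded, $(1-R_\delta)/\delta\to\int_0^t\la v_r,\dd W_r\ra$ in $L^2$ as $\delta\downarrow0$. Therefore, by {\bf (S3)},
$$\frac{\E f(Y^\delta_t)-\E f(X_t)}\delta=\E\Big[\frac{1-R_\delta}\delta f(Y^\delta_t)\Big]\longrightarrow\E\Big[f(X_t)\int_0^t\la v_r,\dd W_r\ra\Big]=J.$$
Comparing this with \eqref{MV} and \eqref{Yd}, we find $J\le K\Lambda\sqrt{tJ\,P_t|\nabla f|^2(x)}$. Thus $J\le K^2\Lambda^2tP_t|\nabla f|^2(x)$, and \eqref{Po} follows as $n\to\infty$.

(2) Let $K$ and $\Lambda$ be the constants for $T=1$. Proposition \ref{EU}(3) gives \eqref{LH} for $t\le1$, with $C=K\Lambda^2/2$. For $t>1$, let $P^k_{s,t}$ be the transition operators for the drift $F^k$. By the Markov property, Jensen's inequality and Lemma \ref{LogH},
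$$P^k_{0,t}\log f(y)\le P^k_{0,1}\big(\log P^k_{1,t}f\big)(y)\le\log P^k_{0,t}f(x)+\frac{K\Lambda^2}2|x-y|^2.$$
Letting $k\to\infty$ as in the proof of Proposition \ref{EU}(3), we obtain \eqref{LH} for all $t>0$. Lemma \ref{Cor} with $\kappa^2=K\Lambda^2/(t\wedge1)$ now gives \eqref{G} and \eqref{H}. All three inequalities hold with $C=4K\Lambda^2$. \qed

\end{document}
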